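\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lin}{\mathsf{L}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}

\title{Polynomial retractions and generic nilpotent groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class of groups has a generic group if one isomorphism class is comeager in its space of enumerated groups. In nilpotency class $c\geq 3$, this was known for torsion-free groups and for groups of prime exponent $p>c$. We prove that the finite $p$-groups of class at most $c$ have the weak amalgamation property whenever $c\leq 2p$, with no bound on the exponent. Consequently the full varieties of nilpotent groups of class $3$ and of class $4$ have generic groups. For arbitrary $c$, so do the $c$-nilpotent groups with no torsion at primes below $c/2$, and the $c$-nilpotent groups of any exponent coprime to $c!$. The proof rests on an amalgamation theorem over polynomial retracts, valid for all classes and all primes. In the opposite direction, we construct a nilpotent variety of prime exponent that has no generic group.
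\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathfrak X$ be a universally axiomatized class of groups. The group structures on $\omega$ that belong to $\mathfrak X$ form a Polish space, the space of \emph{enumerated groups} in $\mathfrak X$, and a group is \emph{generic} for $\mathfrak X$ if its isomorphic copies are comeager in this space. Goldbring, Kunnawalkam Elayavalli and Lodha \cite{GKL} asked which classes have a generic group. The class of all groups has none \cite{GKL}, whereas the class of abelian groups has one \cite{EGKKK}. In \cite{DMRS1}, d'Elb\'ee, M\"uller, Ramsey and Siniora singled out nilpotent groups as the unexplored case between the two. Throughout, $c$-nilpotent means nilpotent of class at most $c$.

\begin{question}\label{q:main}
Is there a generic $c$-nilpotent group? More generally, does every variety of nilpotent groups have a generic group?
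\end{question}

For $c=2$, a positive answer to the first question follows from the work of Saracino and Wood on periodic existentially closed groups \cite{SW}. In higher class, the results we know of concern two situations in which groups can be traded for Lie algebras over a field. Ivanov and Majcher \cite{IM} obtained a generic group in prime exponent $p>c$, using the amalgamation theorem of Maier \cite{Maier} and Baudisch \cite{Baudisch}. Then d'Elb\'ee, M\"uller, Ramsey and Siniora \cite{DMRS2} identified that group, proved cofinal amalgamation, and treated torsion-free groups in the same way.

In both situations, two groups can be amalgamated as soon as they carry Lazard series that agree on the common subgroup. This principle fails once elements of order $p^2$ are allowed. Let $a$ have order $p$. Make it a $p$th power $x^p$ in a cyclic group, and also make it a generator of a Heisenberg group $\langle a,y\rangle$ with $y^p=1$. The two lower central series agree on $\langle a\rangle$, but in a $2$-nilpotent amalgam we would have $[a,y]=[x,y^p]=1$. One therefore has to control the systems of power equations that become solvable modulo the terms of the series. For $p\leq c$ there is the further difficulty that the Lazard correspondence is unavailable. Our first theorem deals with both problems.

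\begin{thmA}
Each of the following classes has a generic group.
\begin{enumerate}
\item The variety of all $c$-nilpotent groups, for $c\leq 4$.
\item For any $c$ and any non-empty set $\pi$ of primes $p\geq c/2$, the class of $c$-nilpotent groups whose torsion subgroup is a $\pi$-group.
\item For any $c$ and any $n>1$ coprime to $c!$, the variety of $c$-nilpotent groups of exponent dividing $n$.
\end{enumerate}
In each case the generic group is locally finite and embeds in every existentially closed member of the class.
\end{thmA}

We do not classify the obstructions to amalgamation. We show that they all vanish when the common subgroup $A$ is a retract of both factors, where the retraction need only be a \emph{polynomial map}, and need only be defined modulo the last term of the Lazard series of $A$ (Theorem \ref{thm:amalgam}). This holds for every $c$ and $p$. Retractions are then forced by duality. If we adjoin to $A$ the polynomial functions on $A$, then every element of every further extension defines, through commutators, a polynomial function on the group of these functions. So it is enough for $A$ to be a retract of its double dual, and we show that for $c\leq 2p$ every finite $c$-nilpotent $p$-group embeds in such an $A$.

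Our second theorem answers the second half of Question \ref{q:main}.

\begin{thmB}
For every prime $p>200$ there is a variety of groups of exponent $p$ and nilpotency class $200$ that has no generic group.
\end{thmB}

The earlier examples of varieties without a generic group are the variety of all groups \cite{GKL} and the Burnside varieties of large odd exponent \cite{IM}. As far as we know, Theorem B gives the first locally finite example. Its proof uses the basis of the free amalgam found in \cite{DMRS2}. We have not tried to lower the class.

We do not settle the first half of Question \ref{q:main} for $c\geq 5$. Our results reduce it to weak amalgamation for finite $p$-groups at the primes $p<c/2$, and Theorem B shows that it cannot be settled by an argument that applies to all nilpotent varieties.

Several of our tools are classical. The amalgam is a version of B. H. Neumann's permutational product \cite{Neumann}. We bound its class using the translation groups of Host and Kra \cite{HK} and of Antol\'in Camarena and Szegedy \cite{ACS}. The embeddings into groups of functions are filtered forms of the Kaloujnine--Krasner embedding, and wreath products were used to amalgamate $p$-groups by Higman \cite{Higman}. The duality argument is modelled on the familiar use of character duals to test purity of modules.

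\section{Preliminaries}

Abelian groups of a given exponent, bounded or not, have the amalgamation property, so we fix $c\geq 2$. We also fix a prime $p$, and write $\T$ for the Pr\"ufer $p$-group. Our convention for group commutators is $[x,y]=xyx^{-1}y^{-1}$.

\subsection{Weak amalgamation}

\begin{defn}
Let $\mathbb K$ be a class of finite groups and let $G\leq B$ be in $\mathbb K$. We call $B$ a \emph{witness} for $G$ if any two extensions of $B$ in $\mathbb K$ have embeddings into a common member of $\mathbb K$ that agree on $G$. The class has the \emph{weak amalgamation property} (WAP) if each of its members has a witness.
\end{defn}

\begin{fact}[{\cite[Theorem 1.2]{Ivanov}, \cite[Proposition 2.5, Remark 2.7]{IM}}]\label{fact:generic}
Let $\mathfrak X$ be a non-trivial universally axiomatized class of groups, closed under direct products. Suppose that each finitely generated group in $\mathfrak X$ is residually a finite member of $\mathfrak X$. Then $\mathfrak X$ has a generic group if and only if its finite members have WAP.
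\end{fact}

The remark cited from \cite{IM} is phrased for varieties, but its argument uses only the residual property just stated. That property holds for all classes in Theorems A and B. Indeed, a finitely generated nilpotent group of finite exponent is finite, and one whose torsion subgroup is a $\pi$-group, with $\pi\neq\emptyset$, is residually a finite $\pi$-group \cite{Gruenberg}.

To keep track of exponents we use the following consequence of the Lazard correspondence \cite[Chapter 10]{Khukhro}.

\begin{fact}\label{fact:regular}
A finite $p$-group of class less than $p$ that is generated by elements of order dividing $p^k$ has exponent dividing $p^k$.
\end{fact}

\subsection{Polynomial maps}

In this paper a \emph{Lazard group} is a finite $p$-group $G$ with a series
\[
G=P_0(G)=P_1(G)\geq P_2(G)\geq\dots\geq P_{c+1}(G)=1,\qquad [P_i,P_j]\leq P_{i+j},
\]
where $P_i=1$ for $i>c$. Subgroups, quotients and products carry the induced, image and product series. A homomorphism is \emph{filtered} if it maps each $P_i$ into $P_i$. We put $\bar G=G/P_c(G)$.

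For a face $F$ of $\{0,1\}^n$ and $g\in G$, let $g^F\in G^{\{0,1\}^n}$ be equal to $g$ on $F$ and to $1$ elsewhere. The group $C^n(G)$ of \emph{$n$-cubes} is generated by the elements $g^F$ with $g\in P_{\operatorname{codim}F}(G)$. A map between Lazard groups is \emph{polynomial} if it takes cubes to cubes. Write $\partial_gf(x)=f(gx)f(x)^{-1}$.

\begin{fact}[{\cite[Appendix B]{GTZ}, \cite[Section 2.2]{Candela}}]\label{fact:cubes}
\begin{enumerate}
\item We have $|C^n(G)|=\prod_{i=0}^n|P_i(G)|^{\binom ni}$. A $(c+1)$-cube is determined by its values at all vertices but one.
\item A map $f:G\to H$ is polynomial if and only if $\partial_{g_1}\cdots\partial_{g_k}f$ takes its values in $P_{i_1+\dots+i_k}(H)$ whenever $g_j\in P_{i_j}(G)$ for all $j$.
\end{enumerate}
\end{fact}

We record four consequences, of which the first two will be used without comment.
\begin{itemize}
\item[(P1)] Constant maps and filtered homomorphisms are polynomial. So are compositions, pointwise products and pointwise inverses of polynomial maps. In particular, word maps are polynomial.
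\item[(P2)] A polynomial map with values in a subgroup is polynomial as a map into that subgroup. A polynomial map that factors through a quotient is polynomial on that quotient, because cubes lift.
\item[(P3)] If $f$ is polynomial, $f(1)=1$ and $g\in P_i$, then $f(g)\in P_i$ and $f(gx)\equiv f(g)f(x)$ modulo $P_{i+1}$. This is because $\partial_gf$ is constant modulo $P_{i+1}$.
\item[(P4)] If $f:G\to H$ is a polynomial bijection and $|P_i(G)|=|P_i(H)|$ for all $i$, then $f^{-1}$ is polynomial. This follows by counting cubes.
\end{itemize}

\subsection{Polynomial functions}

For $d\geq 1$, let $\Delta_d(G)$ be the ideal of $\Z G$ spanned by the products $(g_1-1)\cdots(g_k-1)$ with $g_j\in P_{i_j}(G)$ and $\sum i_j\geq d$. A function from $G$ to an abelian group $V$ will always be extended linearly to $\Z G$. It has \emph{degree at most $d$} if it vanishes on $\Delta_{d+1}(G)$. Equivalently, it is polynomial when $V$ is given the series with $P_d(V)=V$ and $P_{d+1}(V)=0$. Hence precomposition with a polynomial map does not raise the degree. A function of degree at most $d$ factors through $G/P_{d+1}(G)$. If it vanishes at $1$, then it is additive on $P_i(G)$ whenever $2i>d$.

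For a finite abelian $p$-group $V$, let $\Pol(G,V)$ be the group of functions $G\to V$ of degree at most $c-1$. We make it a Lazard group by letting $P_i$ consist of the functions of degree at most $c-i$, for $1\leq i\leq c$. Thus $P_c=V$ is the group of constants. The group $G$ acts by $(g\cdot f)(x)=f(xg)$. If $g\in P_i(G)$ and $f\in P_j$, then $g\cdot f-f\in P_{i+j}$. So $\Pol(G,V)\rtimes G$ is a Lazard group, with $i$th term $P_i(\Pol(G,V))\rtimes P_i(G)$.

The \emph{dual} $G^*$ is the group of functions $f:G\to\T$ of degree at most $c-1$ with $f(1)=0$, filtered by degree in the same way. It is finite: it equals $\Hom(\Delta_1/\Delta_c,\T)$, the ideal $\Delta_c$ contains $\Delta_1^c$, and $\Delta_1^k/\Delta_1^{k+1}$ is a quotient of $(G/[G,G])^{\otimes k}$.

\begin{lem}\label{lem:dual}
\begin{enumerate}
\item Let $F:G\times H\to\T$ vanish on $G\times 1$ and on $1\times H$. Then $F$ has degree at most $c$ if and only if $g\mapsto F(g,\cdot)$ is a polynomial map $G\to H^*$.
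\item The evaluation map $\ev:G\to G^{**}$ is polynomial.
\item If $p>c$ and $G$ has exponent dividing $p^k$, then so does $G^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both conditions say that $F$ vanishes on $\Delta_i(G)\otimes\Delta_j(H)$ whenever $i,j\geq 1$ and $i+j=c+1$.

(2) The first condition in (1) is symmetric in $G$ and $H$. Apply this to the identity map of $G^*$.

(3) For $f\in G^*$ and $x\in G$ we can write $f(x^t)=\sum_{j=1}^{c-1}t^ja_j$ with $a_j\in\T$. This function of $t$ has period $p^k$. If $d$ is the largest index with $p^ka_d\neq0$, then the coefficient of $t^{d-1}$ in $f(x^{t+p^k})-f(x^t)$ is $dp^ka_d\neq 0$. This is impossible, since a polynomial of degree less than $p$ is determined by its values. Hence $p^kf(x)=0$.
\end{proof}

\subsection{An addition in class $p$}

The Lazard correspondence stops at class $p-1$. We need only its additive part, and a non-canonical version of that survives one step further.

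\begin{lem}\label{lem:addition}
Let $H$ be a Lazard group with $P_m(H)=H$ and $P_{mp+1}(H)=1$, where $m\geq 1$. Then there is an abelian group law $+$ on $H$ for which the sets $P_i(H)$ are subgroups and which has the same cubes as $H$. Moreover $x^j\equiv jx$ modulo $P_{mp}(H)$ for all $x\in H$ and $j\in\Z$.
\end{lem}

\begin{proof}
Let $R$ be the free associative $\Z_{(p)}$-algebra on symbols $X_h$, $h\in H$, modulo the monomials of degree greater than $p$. Let $R_p$ be its component of degree $p$. By Magnus's theorem, the $\Z_{(p)}$-powered group $\Gamma$ generated by the elements $1+X_h$ is free nilpotent of class $p$ among such groups, and $\Gamma\cap(1+R_p)$ consists of the elements $1+r$ with $r$ a Lie element of degree $p$. As $H$ is $p$-nilpotent in the sense of class, $1+X_h\mapsto h$ defines a surjective homomorphism $\theta:\Gamma\to H$.

Put $U=H/P_{m+1}(H)$. Commutators of weight $p$ define a homomorphism from the component of degree $p$ of the free Lie ring on $U$ to the central subgroup $P_{mp}(H)$. This component is a direct summand of $U^{\otimes p}$. To see this, write $U$ as a sum of cyclic groups: in each multidegree, the inclusion is obtained from the split inclusion for free abelian groups by tensoring with a cyclic group. So the homomorphism extends to $\beta:U^{\otimes p}\to P_{mp}(H)$. Consequently $\theta$ extends to $\Gamma^+=\Gamma(1+R_p)$ by $\theta(1+r)=\beta(\tilde r)$, where a tilde denotes the image in the tensor algebra of $U$.

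Let $\ell(g)=\sum_{k=1}^{p-1}(-1)^{k-1}(g-1)^k/k$. This map is injective on $\Gamma^+$, and $\ell(g(1+r))=\ell(g)+r$ for $r\in R_p$. Modulo $R_p$ it is the logarithm. The inverse Baker--Campbell--Hausdorff formula in class $p-1$ \cite[Chapter 10]{Khukhro} therefore gives a word $w$ with exponents in $\Z_{(p)}$, and a non-commutative form $t$ of degree $p$ over $\Z_{(p)}$, such that
\[
\ell(g)+\ell(g')=\ell(w(g,g'))+t(g-1,g'-1)\qquad (g,g'\in\Gamma^+).
\]
So $\ell(\Gamma^+)$ is an additive group. Transport its addition to $\Gamma^+$. The formula shows that this addition descends along $\theta$ to the operation
\[
x+y=w(x,y)\,\beta(t(\tilde x,\tilde y))
\]
on $H$, which is thus an abelian group law with neutral element $1$. The congruence $x^j\equiv jx$ comes from $\ell(g^j)\equiv j\ell(g)$ modulo $R_p$.

The second factor in the formula for $x+y$ is a form of degree $p$ on $U\times U$ with values in $P_{mp}(H)$, so it is polynomial by Fact \ref{fact:cubes}(2). Hence $+$ is a polynomial map $H\times H\to H$. It follows that the finite sets $P_i(H)$ and $C^n(H)$ are closed under $+$, and so are subgroups for it. Thus $C^n(H,+)\subseteq C^n(H)$, and equality holds by Fact \ref{fact:cubes}(1).
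\end{proof}

\section{Amalgamation over polynomial retracts}

\subsection{The permutational product}

Let $X$ be a Lazard group. For a permutation $\varphi$ of $X$ and a face $F$ of $\{0,1\}^{c+1}$, let $\varphi^F$ be the permutation of $X^{\{0,1\}^{c+1}}$ that applies $\varphi$ at the vertices of $F$. Let $\Tr_i(X)$ be the group of those $\varphi$ for which $\varphi^F$ preserves $C^{c+1}(X)$ whenever $F$ has codimension $i$. We write $\Tr(X)=\Tr_1(X)$. The next lemma is standard \cite{HK,ACS}.

\begin{lem}\label{lem:tran}
The group $\Tr(X)$ is $c$-nilpotent, contains the left multiplications of $X$, and is normalized by every polynomial permutation of $X$.
\end{lem}

\begin{proof}
The identity $[\varphi^F,\psi^{F'}]=[\varphi,\psi]^{F\cap F'}$ gives $[\Tr_i(X),\Tr_1(X)]\leq\Tr_{i+1}(X)$ for $i\leq c$. Applying Fact \ref{fact:cubes}(1) to constant cubes gives $\Tr_{c+1}(X)=1$. The other two assertions follow from the definitions.
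\end{proof}

\begin{defn}
Let $A$ and $C$ be Lazard groups such that $A\leq C$ as groups and the inclusion is filtered. A \emph{polynomial retraction} of $C$ to $A$ is a polynomial map $C\to\bar A$ that extends the projection $A\to\bar A$.
\end{defn}

\begin{thm}\label{thm:amalgam}
Suppose that $C$ and $D$ both have polynomial retractions to $A$. Then $C$ and $D$ have embeddings into a finite $c$-nilpotent $p$-group that agree on $A$ and whose images generate that group.
\end{thm}

\begin{proof}
We first make the retractions equivariant. Let $E_0:C\to\bar A$ be a polynomial retraction. It factors through $\bar C$, so $E_0(ux)$ makes sense for $u\in\bar A$ and $x\in C$. The polynomial map
\[
\bar A\times C\to\bar A\times C,\qquad (u,x)\mapsto(E_0(ux),x)
\]
is injective. Indeed, if $v\in P_i(\bar A)\setminus P_{i+1}(\bar A)$, then $E_0(vux)\equiv vE_0(ux)$ modulo $P_{i+1}(\bar A)$ by (P3). By (P4) its inverse is polynomial. Let $E(x)$ be the unique $u$ with $E_0(u^{-1}x)=1$. Then $E:C\to\bar A$ is polynomial, and $E(ax)=\bar aE(x)$ for $a\in A$. Define $E':D\to\bar A$ in the same way.

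Form the central product
\[
X=(C\times D)/\{(z,z^{-1}):z\in P_c(A)\}.
\]
It is a Lazard group containing $C$ and $D$. The polynomial map $A\to X$ given by $a\mapsto(a,a^{-1})$ factors through $\bar A$. We can therefore define a polynomial map $\sigma:X\to X$ by
\[
\sigma(x,y)=(ux,u^{-1}y),\qquad\text{where } u\in A \text{ lifts } E'(y)E(x)^{-1}.
\]
It interchanges the values of $E$ and $E'$, so $\sigma^2=1$. For $a\in A$, equivariance gives
\[
\sigma(ax,y)=(ux,au^{-1}y)=(1,a)\,\sigma(x,y).
\]
Let $C$ act on $X$ by left multiplication, and let $D$ act by left multiplication conjugated by $\sigma$. Both actions are faithful, and the last display says that they agree on $A$. By Lemma \ref{lem:tran} they generate a $c$-nilpotent group. It is a $p$-group because it is finite, nilpotent and generated by $p$-elements.
\end{proof}

In exponent $p>c$, a Lazard group is a filtered vector space under the Lazard correspondence, and every subgroup is the image of a filtered linear projection. So Theorem \ref{thm:amalgam} contains the amalgamation theorem of Maier and Baudisch.

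Translations also let us pass from Lazard groups to pure groups. Write $\gamma_i$ for the terms of the lower central series.

\begin{lem}\label{lem:lower}
Every Lazard group $B$ is a subgroup of a finite $c$-nilpotent $p$-group $B'$ with $P_i(B)\leq\gamma_i(B')$ for all $i$. If $p>c$, then $B'$ can be chosen with the same exponent as $B$.
\end{lem}

\begin{proof}
Choose $p^e$ to be a period of all the sequences $t\mapsto b^{\binom ti}$ with $b\in B$ and $i\leq c$. If $p>c$, take $p^e$ to be the exponent of $B$. Let $X=B\times\Z/p^e$, where $P_2(\Z/p^e)=0$, and let $s(x,t)=(x,t+1)$. Let $B'\leq\Tr(X)$ be generated by the left multiplications by elements of $B$ and by all conjugates of $s$ under polynomial permutations of $X$. This is a $p$-group, and the assertion about its exponent follows from Fact \ref{fact:regular}.

Fix $b\in P_i(B)$, where $1\leq i\leq c$. For $0\leq j\leq i$, the permutation $\sigma_j(x,t)=(b^{\binom tj}x,t)$ is polynomial, and $s^{-1}\sigma_js\sigma_j^{-1}=\sigma_{j-1}$ if $j\geq1$. Taking $j=i$ shows that $\sigma_{i-1}\in B'$. Induction gives $\sigma_{i-k}\in\gamma_k(B')$. Finally, $\sigma_0$ is left multiplication by $b$.
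\end{proof}

\subsection{Forcing a retraction}

For the rest of this section we assume that $c\leq 2p$.

\begin{defn}
A Lazard group $A$ is \emph{split} if there is a polynomial map $\rho:A^{**}\to\bar A$ such that $\rho\circ\ev$ is the projection $A\to\bar A$.
\end{defn}

\begin{prop}\label{prop:retract}
Let $A$ be split. Let $T$ be a finite subgroup of $\T$ containing the values of all functions in $A^*$, and put $Y=\Pol(A,T)$ and $B=Y\rtimes A$. If $C$ is a Lazard group containing $B$ and the inclusion is filtered, then $C$ has a polynomial retraction to $A$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:addition} to $P_2(C)$ with $m=2$. The group $T$ of constant functions lies in $P_c(C)$, so by (P3) we have $t+x=tx$ for $t\in T$ and $x\in P_2(C)$. Since $\T$ is divisible, the inclusion $T\to\T$ extends to a homomorphism $\varepsilon:(P_2(C),+)\to\T$. As a function on the group $P_2(C)$, it has degree at most $c$ and satisfies $\varepsilon(tx)=t+\varepsilon(x)$.

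View $A^*$ as a subgroup of $Y$. By Lemma \ref{lem:dual}(1), the formula
\[
\Phi(g)(y)=\varepsilon([g,y])\qquad(g\in C,\ y\in A^*)
\]
defines a polynomial map $\Phi:C\to A^{**}$ with $\Phi(1)=0$.

\textbf{Claim.} If $a\in P_i(A)$ and $1\leq i<c$, then $\Phi(a)-\ev(a)\in P_{i+1}(A^{**})$.

\emph{Proof of Claim.} The map $\alpha(y)=[a,y]=a\cdot y-y$ is a homomorphism from $A^*$ to $P_2(Y)$ which takes $P_j(A^*)$ into $P_{i+j}(Y)$. Also $\alpha(y)(1)=y(a)$. Thus $\Phi(a)-\ev(a)=\delta\circ\alpha$, where $\delta(u)=\varepsilon(u)-u(1)$. The function $\delta$ on $P_2(Y)$ has degree at most $c$ and is invariant under $T$. Take a derivative of $\delta\circ\alpha$ along elements $y_l\in P_{j_l}(A^*)$, for $1\leq l\leq k$, with $\sum j_l\geq c-i$. If $k=1$ it vanishes because $\alpha(y_1)\in T$. If $k\geq 2$ it vanishes because $\sum(i+j_l)>c$. So $\delta\circ\alpha$ has degree at most $c-i-1$, which proves the claim.

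The restriction of $\rho\circ\Phi$ to $A$ induces a polynomial map $\theta:\bar A\to\bar A$ fixing $1$. By the claim, $\theta(a)\equiv a$ modulo $P_{i+1}(\bar A)$ for $a\in P_i(\bar A)$. So $\theta$ is injective by (P3), and $\theta^{-1}$ is polynomial by (P4). Then $\theta^{-1}\circ\rho\circ\Phi$ is a polynomial retraction.
\end{proof}

\subsection{Constructing split groups}

Put $h=\lfloor c/2\rfloor+1$. Then $2\leq h\leq c$ and $2h>c$, so $P_h(K)$ is abelian for every Lazard group $K$. We regard it as a $\Z_{(p)}K$-module under conjugation. The assumption $c\leq 2p$ gives
\[
h\leq p+1\qquad\text{and}\qquad c-h\leq p-1.
\]

A Vandermonde determinant provides $\kappa_1,\dots,\kappa_{p-1}\in\Z_{(p)}$ such that $\sum_j\kappa_ju(j)$ is the linear coefficient of $u$, for every polynomial $u$ of degree less than $p$ without constant term. For $f\in K^*$ and $x\in K$ set
\[
\Lin f(x)=\sum_{j=1}^{p-1}\kappa_jf(x^j),\qquad
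\omega(x)=\sum_{k=0}^{p-2}\frac{(-1)^k}{k+1}(x-1)^k\in\Z_{(p)}K.
\]
The operator $\Lin$ is a filtered endomorphism of $K^*$, and it fixes homomorphisms. When $f$ has degree $p$ or more, $\Lin f$ need not be additive, even if $K$ is abelian. What remains of additivity is the following.

\begin{lem}\label{lem:L}
Let $f\in K^*$.
\begin{enumerate}
\item For $n\in P_h(K)$ and $x\in K$ we have $\Lin f(nx)=\Lin f(x)+f(\omega(x)\cdot n)$.
\item Suppose that $P_{p+1}(K)=1$, and let $+$ be given by Lemma \ref{lem:addition} with $m=1$. If $f$ has degree less than $p$, then $\Lin f$ is a homomorphism on $(K,+)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $n_k=(x-1)^k\cdot n\in P_{h+k}(K)$. Then $(nx)^j=\bigl(\prod_{k\geq 0}n_k^{\binom j{k+1}}\bigr)x^j$. The expression $f(n'x^j)-f(x^j)$ is additive in $n'\in P_h(K)$, because $2h>c$. Expanding $x^j$ in the group ring, we obtain
\[
f((nx)^j)-f(x^j)=\sum_{k,l\geq 0}\binom j{k+1}\binom jl\,f\bigl((n_k-1)(x-1)^l\bigr).
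\]
The terms with $h+k+l\geq c$ vanish, so only terms with $k+l\leq p-2$ occur. For these, $\binom j{k+1}\binom jl$ is a polynomial in $j$ over $\Z_{(p)}$, of degree less than $p$ and without constant term. Its linear coefficient is $(-1)^k/(k+1)$ if $l=0$, and is $0$ otherwise. Multiply by $\kappa_j$ and sum over $j$.

(2) The function $f$ factors through $K/P_p(K)$, so $f(x^j)=f(jx)$. It has degree less than $p$ on $(K,+)$ as well. Given $x$ and $y$, we can therefore write $f(sx+ty)=\sum_{0<k+l<p}s^kt^la_{kl}$. Then $\Lin f(x)=a_{10}$, $\Lin f(y)=a_{01}$ and $\Lin f(x+y)=a_{10}+a_{01}$.
\end{proof}

\begin{prop}\label{prop:split}
Every Lazard group $G$ embeds, as a group, in a split Lazard group $A$. If $p>c$, then $A$ can be chosen with the same exponent as $G$.
\end{prop}

\begin{proof}
Put $N=P_h(G)$ and $Q=G/N$. Lemma \ref{lem:addition} with $m=1$ provides an addition on $Q$. With $m=2$ it provides one on $P_2(G)$. By embedding $(P_2(G),+)$ in some $\T^r$ we get an injective function $\varepsilon:P_2(G)\to\T^r$ of degree at most $c$, with $\varepsilon(1)=0$. It is additive on $N$. Below, we apply statements about $\T$-valued functions to $\T^r$-valued ones coordinatewise.

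\emph{Step 1: the group $A$.} Choose a finite $T\leq\T$ that contains the values of all functions in $Q^*$ and satisfies $\varepsilon(N)\leq T^r$. Let $M=\Pol(Q,T^r)$, and define
\[
\iota:N\to M,\qquad\iota(n)(x)=\varepsilon(xnx^{-1}).
\]
This is an injective, $G$-equivariant, filtered homomorphism. Since $N$ acts trivially on $M$, the pairs $(-\iota(n),n)$ form a normal subgroup of the Lazard group $M\rtimes G$. Let $A$ be the quotient. Both $G$ and $M$ embed in $A$, and $A/M=Q$. If $p>c$, Lemma \ref{lem:dual}(3) lets us choose $T$ with the exponent of $G$, and then $A$ has that exponent by Fact \ref{fact:regular}.

As $\iota$ is filtered, $P_i(A)\cap M=P_i(M)$. In particular $P_c(A)=T^r$. The map $m\mapsto m^\circ=m-m(1)$ identifies $M/T^r$ with $(Q^*)^r$. Therefore
\begin{equation}\label{eq:count}
|P_i(\bar A)|=|P_i(Q^*)|^r\,|P_i(Q)|\qquad\text{for all }i.
\end{equation}

\emph{Step 2: an abelian model of $\bar A$.} For $g,y\in G$ let
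\[
\tau(g,y)=\sum_{j=1}^{p-1}\kappa_j\,\varepsilon([y,g^j]).
\]
This function has degree at most $c$ and vanishes if $g=1$ or $y=1$. For fixed $y$, it is the result of applying $\Lin$ to the function $\varepsilon([y,\cdot])\in(G^*)^r$. For $n\in N$ we have $\varepsilon([y,n])=\iota(n)^\circ(y)$. So Lemma \ref{lem:L}(1) gives
\begin{equation}\label{eq:tau}
\tau(ng,\cdot)=\tau(g,\cdot)+(\omega(g)\cdot\iota(n))^\circ .
\end{equation}
In the other variable, put
\[
\lambda_{n,y}(g)=\tau(g,ny)-\tau(g,y)\qquad(n\in N,\ y\in G).
\]
This is the result of applying $\Lin$ to a function of $g$ of degree at most $c-h$. Since $c-h<h$, that function factors through $Q$. Since $c-h<p$, Lemma \ref{lem:L}(2) shows that $\lambda_{n,y}$ is a homomorphism $(Q,+)\to\T^r$. Hence
\[
X=\{(q,\phi):\phi(ny)-\phi(y)=\lambda_{n,y}(q)\text{ for all }n\in N,\ y\in G\}
\]
is a subgroup of the abelian Lazard group $(Q,+)\times(G^*)^r$. The kernel of its projection to $Q$ is $(Q^*)^r$. So by \eqref{eq:count} we have $|P_i(X)|\leq|P_i(\bar A)|$ for all $i$.

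Define $\Theta:M\rtimes G\to X$ by
\[
\Theta(m,g)=\bigl(gN,\ \tau(g,\cdot)+(\omega(g)\cdot m)^\circ\bigr).
\]
This map is polynomial. Indeed, the two coordinate projections of $M\rtimes G$ are polynomial, $\omega(g)\cdot m$ is a word in $g$ and $m$, and $g\mapsto\tau(g,\cdot)$ is polynomial by Lemma \ref{lem:dual}(1). By \eqref{eq:tau} we have $\Theta(m-\iota(n),ng)=\Theta(m,g)$, and adding a constant to $m$ has no effect either. So $\Theta$ induces a polynomial map $\bar A\to X$, which we also call $\Theta$. It is injective, because $\omega(g)$ acts unipotently on $M/T^r$. As it maps $P_i(\bar A)$ into $P_i(X)$, these two groups have the same order for each $i$. By (P4), $\Theta$ is a bijection with polynomial inverse.

\emph{Step 3: the splitting.} It now suffices to find a filtered homomorphism $\Pi:A^{**}\to X$ with $\Pi(\ev(a))=\Theta(\bar a)$ for all $a\in A$, since we can then take $\rho=\Theta^{-1}\circ\Pi$.

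Write $\Theta(\bar a)=(aM,\phi_a)$, and let $\psi(y)(a)=\phi_a(y)$. By Lemma \ref{lem:dual}(1), used in both directions, $\psi:G\to(A^*)^r$ is polynomial and $\psi(1)=0$. View $Q^\vee=\Hom((Q,+),\T)$ as a group of functions on $A$. These functions have degree at most $h-1$, so $Q^\vee\leq P_{c-h+1}(A^*)$. For $n\in N$ and $y\in G$, the definition of $X$ and the polynomiality of $\psi$ give
\begin{equation}\label{eq:psi}
\psi(ny)-\psi(y)=\lambda_{n,y}\in\bigl(Q^\vee\cap P_h(A^*)\bigr)^r.
\end{equation}

Let $F\in A^{**}$. Since $2(c-h+1)>c-1$, the function $F$ is additive on $Q^\vee$. By duality for finite abelian groups, there is a unique $q_F\in Q$ with $F(\lambda)=\lambda(q_F)$ for all $\lambda\in Q^\vee$. Put
\[
\Pi(F)=(q_F,\ (\Lin F)\circ\psi).
\]
Apply Lemma \ref{lem:L}(1) in the abelian group $A^*$, where every $\omega(x)$ acts as the identity. With \eqref{eq:psi} it gives
\[
\Lin F(\psi(ny))-\Lin F(\psi(y))=F(\lambda_{n,y})=\lambda_{n,y}(q_F).
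\]
So $\Pi$ is a homomorphism into $X$.

To see that $\Pi$ is filtered, let $F$ have degree at most $c-i$, where $1\leq i\leq c$. Then so does $(\Lin F)\circ\psi$. A character $\lambda\in Q^\vee$ that vanishes on $P_i(Q)$ has degree at most $i-1$. It thus lies in $P_{c-i+1}(A^*)$, and so $F(\lambda)=0$. This shows that $q_F\in P_i(Q)$.

Finally, let $F=\ev(a)$. This function is additive, so $\Lin F=F$. Hence $\Pi(F)=(aM,\phi_a)=\Theta(\bar a)$.
\end{proof}

\section{Topological genericity}

\begin{thm}\label{thm:wap}
If $c\leq 2p$, then the class of finite $c$-nilpotent $p$-groups has WAP. If $c<p$, then so does the class of finite $c$-nilpotent groups of exponent dividing $p^k$, for every $k$.
\end{thm}

\begin{proof}
Let $G$ be in the class, and give it its lower central series. Embed it in a split group $A$ by Proposition \ref{prop:split}. Let $B\geq A$ be as in Proposition \ref{prop:retract}, and let $B'\geq B$ be as in Lemma \ref{lem:lower}.

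Suppose that $C$ and $D$ are finite $c$-nilpotent $p$-groups containing $B'$, and give them their lower central series. The inclusions of $B$ in $C$ and in $D$ are then filtered. By Proposition \ref{prop:retract}, both groups have polynomial retractions to $A$. By Theorem \ref{thm:amalgam}, they have an amalgam over $A$, and hence over $G$. So $B'$ is a witness for $G$.

Now let $c<p$, and let $G$ have exponent dividing $p^k$. We can choose $A$ of exponent dividing $p^k$. By Lemma \ref{lem:dual}(3) and Fact \ref{fact:regular} the same holds for $B$, and then for $B'$. If $C$ and $D$ have exponent dividing $p^k$, then so does the amalgam that they generate, again by Fact \ref{fact:regular}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) is the case of (2) in which $\pi$ is the set of all primes. Let $\mathfrak X$ be a class as in (2) or (3). A finite nilpotent group is the direct product of its Sylow subgroups, and embeddings respect this decomposition. So a product of witnesses for the Sylow subgroups of a finite $G\in\mathfrak X$ is a witness for $G$. Here, at the primes not dividing $|G|$, one amalgamates by a direct product. By Theorem \ref{thm:wap} and Fact \ref{fact:generic}, $\mathfrak X$ has a generic group $\mathbf G$.

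Fix a finite $S\subseteq\omega$. Consider the enumerated groups in $\mathfrak X$ that have finite subgroups $G\leq B$ such that $S\subseteq G$ and $B$ is a witness for $G$. They form an open set, which is dense by residual finiteness and WAP. It follows that $\mathbf G$ is the union of a chain of finite groups $G_0\leq G_1\leq\cdots$ in which each $G_{i+1}$ is a witness for $G_i$.

Let $M$ be existentially closed in $\mathfrak X$. Since $M\times G_1\in\mathfrak X$, there is an embedding $f_0:G_1\to M$. Suppose we have an embedding $f_i:G_{i+1}\to M$. Every finite part of the diagram of $M$ is realized in a finite extension of $G_{i+1}$ in $\mathfrak X$. So by compactness $M$ and $G_{i+2}$ have an amalgam in $\mathfrak X$ over $G_i$. Existential closedness gives an embedding $f_{i+1}:G_{i+2}\to M$ that agrees with $f_i$ on $G_i$. The union of the maps $f_i|_{G_i}$ embeds $\mathbf G$ in $M$.
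\end{proof}

\section{A nilpotent variety with no generic group}

In this section $n=50$, $c=4n$ and $p>c$, and brackets are Lie brackets. We define a variety of Lie algebras, and an algebra in it with two non-commuting elements $z$ and $z'$. There will be a notion of left type $\lambda$ and of right type $\lambda$ for each scalar $\lambda$, and elements of matching types will commute. Over any finite extension of the algebra, it will remain possible to give $z$ left type $\lambda$, and also possible to give $z'$ right type $\lambda$, for all but finitely many $\lambda$.

\subsection{The laws}

In the free Lie algebra on $x,y$ over $\F_p$, let $u=[x,y]$, $v_0=[[u,x],[u,y]]$ and $v_{i+1}=[v_i,u]$. By the Shirshov--Witt theorem, $u$ and $v_0$ freely generate a subalgebra, and so do the $v_i$. Hence the ten words $[v_i,v_{19-i}]$, for $0\leq i\leq 9$, are linearly independent. They have degree $n$, and a linear substitution in $x,y$ multiplies each of them by the $25$th power of its determinant. Name them
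\[
a_1,\ a_2,\ a_3,\ a_4,\ b_1,\ b_2,\ b_3,\ b_4,\ d_2,\ d_4 .
\]
In the following laws, a word with subscript $i$ is evaluated at a pair of variables $(x_i,y_i)$.
\begin{gather}
[[a_1,d_2-a_2],[a_3,d_4]]=0,\qquad [[a_1,b_2]-[b_1,a_2],[a_3,d_4]]=0,\label{law1}\\
[[a_1,d_2],[a_3,d_4-a_4]]=0,\qquad [[a_1,d_2],[a_3,b_4]-[b_3,a_4]]=0,\label{law2}\\
\begin{aligned}
[[a_1,d_2],[a_3,d_4]]={}&[[a_1,b_3]-[b_1,a_3],[d_2,d_4]]\\
&+[[a_1,a_3],[a_2,b_4]-[b_2,a_4]].
\end{aligned}\label{law3}
\end{gather}
Let $\mathcal V$ be the variety of $c$-nilpotent Lie algebras over $\F_p$ that satisfy them. The set of laws is invariant, up to sign, under the simultaneous interchange of subscripts $1\leftrightarrow 3$ and $2\leftrightarrow 4$.

Each law is homogeneous of degree $c<p$. So the laws are equivalent to their linearizations and are preserved by extension of scalars. In a $c$-nilpotent algebra $W$, their values span a central subspace $I(W)\leq\gamma_c(W)$. These values depend only on the arguments modulo $\gamma_2(W)$. They can therefore be computed in $\gr W$, the graded algebra of the lower central series.

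Let $K$ be a finite extension of $\F_p$ and let $\lambda\in K$. An element of a Lie algebra over $K$ has \emph{left type $\lambda$} if it is a value of $[a_1,d_2]$ at arguments for which $b_1=\lambda a_1$ and $b_2=\lambda a_2$. \emph{Right type $\lambda$} is defined in the same way with the subscripts $3$ and $4$. By \eqref{law3}, in a $K$-algebra in $\mathcal V$ an element of left type $\lambda$ commutes with every element of right type $\lambda$.

For $1\leq i\leq 4$, let $H^{i,\lambda}$ be the quotient of the free $n$-nilpotent Lie $K$-algebra on $x,y$ by $b_i-\lambda a_i$ and by the words whose subscript is not $i$. Write $e_i$ for the image of $a_i$ and, if $i$ is even, $e_i'$ for the image of $d_i$. Let $U$ denote the enveloping algebra. Choose linear forms $\eta_i$ and, for even $i$, $\eta_i'$ on $U(H^{i,\lambda})_n$ that are dual to these elements.

We will impose the laws by constructing linear forms, as follows. Let $\mathfrak F$ be a free product of graded Lie algebras generated in degree $1$, and assign a letter to each factor. Then $U(\mathfrak F)$ is the free product of the enveloping algebras of the factors, so it is graded by strings of these letters. The component of a string is the tensor product of the homogeneous components given by its maximal constant blocks. Suppose that a linear form $\Phi$ on $U(\mathfrak F)_c$ is supported on strings of the shape $i^nj^nk^nl^n$. Every term of every law has one factor of degree $n$ for each of the four subscripts. It follows that
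\begin{itemize}
\item[$(*)$] $\Phi$ vanishes on all values of the laws at arguments of degree $1$, provided that it does so whenever each pair $(x_i,y_i)$ is taken from a single free factor.
\end{itemize}

\begin{lem}\label{lem:base}
There are a finite $A\in\mathcal V$, a value $z\in A$ of $[a_1,d_2]$ and a value $z'\in A$ of $[a_3,d_4]$ such that $[z,z']\neq 0$.
\end{lem}

\begin{proof}
Let $\mathfrak F=H^{1,0}*H^{2,0}*H^{3,1}*H^{4,1}$ over $\F_p$, with letters $1,2,3,4$. Let $\Phi$ be
\[
\eta_1\otimes(\eta_2+\eta_2')\otimes\eta_3\otimes(\eta_4+\eta_4')\ \text{ on }1^n2^n3^n4^n,\qquad
\eta_1\otimes\eta_3\otimes\eta_2'\otimes\eta_4'\ \text{ on }1^n3^n2^n4^n,
\]
and zero on all other strings. In $(*)$, the only case to check is that in which each pair $(x_i,y_i)$ lies in the $i$th factor. Up to a common scalar, we may take it to be the pair of generators. Then $\Phi$ vanishes on \eqref{law1} and \eqref{law2}, and it turns \eqref{law3} into $1=1+0$. Let $A$ be the quotient of $\mathfrak F$ by its components of degree greater than $c$ and by $\mathfrak F_c\cap\ker\Phi$. Take $z=[e_1,e_2']$ and $z'=[e_3,e_4']$.
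\end{proof}

\subsection{Prescribing a type}

Fix $A$, $z$ and $z'$ as in Lemma \ref{lem:base}. Let $B\in\mathcal V$ be a finite-dimensional $K$-algebra that contains $A$, and write $B_j=\gamma_j(B)/\gamma_{j+1}(B)$. Since $[z,z']\neq 0$, the image of $z$ in $B_{2n}$ is non-zero. We denote this image by $z$ too.

Let $X_3\leq B_n^2$ be the $K$-span of the values of the pair $(a_3,b_3)$, and let $X_4\leq B_n^3$ be the $K$-span of the values of the triple $(a_4,b_4,d_4)$. Call $\lambda\in K$ \emph{good for $z$} if
\[
[z,[a,d']]=0\qquad\text{whenever }(a,\lambda a)\in X_3\text{ and }(a',\lambda a',d')\in X_4.
\]
Goodness for $z'$ is defined symmetrically.

\begin{lem}\label{lem:good}
At most $(\dim_KB)^2$ elements of $K$ fail to be good for $z$.
\end{lem}

\begin{proof}
Suppose that $(a,\lambda a)\in X_3$ and $(a',\mu a',d')\in X_4$. By \eqref{law2} and bilinearity,
\[
[z,[a,d']]=[z,[a,a']]\qquad\text{and}\qquad(\mu-\lambda)[z,[a,a']]=0.
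\]
For each $\lambda$ that is not good, choose $a_\lambda$ and $d'_\lambda$ that show this. Then $[z,[a_\lambda,d'_\mu]]$ is non-zero exactly when $\lambda=\mu$. For a fixed linear form $\phi$ on $B_c$, the vectors $a_\lambda$ with $\phi([z,[a_\lambda,d'_\lambda]])\neq 0$ are therefore linearly independent. Now let $\phi$ run over a basis of the dual of $B_c$.
\end{proof}

The next proof uses the free amalgam of \cite{DMRS2}. A \emph{Lazard Lie algebra} is a Lie algebra $L$ with a series $L=P_1\geq\dots\geq P_{c+1}=0$ such that $[P_i,P_j]\leq P_{i+j}$. The \emph{level} of a non-zero element is the largest $i$ such that it lies in $P_i$.

\begin{fact}[{\cite[Section 3.2]{DMRS2}}]\label{fact:shirshov}
Let $B$ and $H$ be finite-dimensional Lazard Lie algebras with a common subalgebra $Z$, on which they induce the same series. Their pushout $B\otimes_ZH$ among Lazard Lie algebras contains $B$ and $H$. Choose ordered bases of $B$ and $H$ that are adapted to the series and extend a common adapted basis of $Z$. Then $P_i(B\otimes_ZH)$ has a basis consisting of the bracketed special regular words in these basis vectors whose total level lies between $i$ and $c$.
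\end{fact}

We need only two features of this basis. Its members are Lie monomials, and the list of words depends only on the order and the levels of the chosen vectors, not on the structure constants.

\begin{prop}\label{prop:extend}
Let $\Lambda\subseteq K$ be a non-empty set of elements that are good for $z$. Then $B$ embeds in a finite-dimensional $K$-algebra $C\in\mathcal V$ in which $z$ has left type $\lambda$ for every $\lambda\in\Lambda$.
\end{prop}

\begin{proof}
Let $\mathfrak F$ be the free product of $\gr B$, with letter $0$, and of the algebras $H^{1,\lambda}$ and $H^{2,\lambda}$ for $\lambda\in\Lambda$, with letters $1_\lambda$ and $2_\lambda$. Let $z_\lambda=[e_1,e_2']$, computed in the two factors indexed by $\lambda$. Let $J$ be the ideal generated by the elements $z-z_\lambda$ and by the components of degree greater than $c$.

\textbf{Claim.} Every linear form $\phi$ on $B_c$ extends to a linear form $\Phi$ on $\mathfrak F_c$ that vanishes on $J_c$ and on the values of the laws at arguments of degree $1$.

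\emph{Proof of Claim.} For $s,t\in B_n$ put $f(s,t)=\phi([z,[s,t]])$. Given $\lambda\in\Lambda$, let $\pi$ be a linear projection of $B_n$ onto $\{a:(a,\lambda a)\in X_3\}$. There are bilinear forms $g_\lambda$ and $g'_\lambda$ on $B_n$ such that
\[
g_\lambda(b-\lambda a,t)=f(a-\pi a,t),\qquad g'_\lambda(s,b'-\lambda a')=f(\pi s,d')
\]
for all $(a,b)\in X_3$, $(a',b',d')\in X_4$ and $s,t\in B_n$. The first prescription is consistent by the choice of $\pi$, and the second is consistent because $\lambda$ is good. Adding them gives
\begin{equation}\label{eq:solve}
f(a,d')=g_\lambda(b-\lambda a,d')+g'_\lambda(a,b'-\lambda a').
\end{equation}
Extend both forms to $U(\gr B)_n$. Write $z\cdot w$ for the right adjoint action of $w\in U(\gr B)$. On the string $0^{4n}$, let $\Phi$ be any extension of $\phi$. For each $\lambda\in\Lambda$, set
\begin{align*}
\Phi(h_1h_2w)&=\eta_1(h_1)\,(\eta_2+\eta_2')(h_2)\,\phi(z\cdot w)&&\text{on }1_\lambda^n2_\lambda^n0^{2n},\\
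\Phi(h_1sh_2t)&=\eta_1(h_1)\bigl(\eta_2'(h_2)g_\lambda(s,t)+\eta_2(h_2)g'_\lambda(s,t)\bigr)&&\text{on }1_\lambda^n0^n2_\lambda^n0^n.
\end{align*}
Let $\Phi$ be zero on all other strings.

We check the laws using $(*)$. If all four pairs lie in $\gr B$, the laws hold because $B\in\mathcal V$. Otherwise a non-zero contribution requires one pair in some $H^{1,\lambda}$, one pair in $H^{2,\lambda}$ and two pairs in $\gr B$. Only words with subscript $i$ survive in $H^{i,\lambda}$, so the first two of these pairs are $(x_1,y_1)$ and $(x_2,y_2)$. Up to a common scalar we may thus assume that
\[
a_1=e_1,\quad b_1=\lambda e_1,\quad a_2=e_2,\quad b_2=\lambda e_2,\quad d_2=e_2'.
\]
For $w\in B_{2n}$ and $s,t\in B_n$, expanding the brackets gives
\begin{gather*}
\Phi([[e_1,e_2],w])=\Phi([[e_1,e_2'],w])=\phi([z,w]),\\
\Phi([[e_1,s],[e_2',t]])=g_\lambda(s,t),\qquad\Phi([[e_1,s],[e_2,t]])=g'_\lambda(s,t).
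\end{gather*}
The first line shows that $\Phi$ vanishes on \eqref{law1}. It also shows that $\Phi$ vanishes on \eqref{law2}, because those laws hold in $B$ and $z$ is a value of $[a_1,d_2]$. The law \eqref{law3} becomes \eqref{eq:solve}.

The space $J_c$ is spanned by the left-normed brackets
\[
[z,w_1,\dots,w_{2n}]-[z_\lambda,w_1,\dots,w_{2n}],
\]
where each $w_k$ has degree $1$ and lies in a single factor. If every $w_k$ lies in $B_1$, then $\Phi$ takes the value $\phi(z\cdot w_1\cdots w_{2n})$ on both terms. Suppose that some $w_k$ does not. The strings in the second term then have fewer than $2n$ letters $0$, so $\Phi$ vanishes on it. The strings in the first term contain $2n$ consecutive letters $0$ and at least one other letter. The only such strings in the support of $\Phi$ are those of the form $1_\mu^n2_\mu^n0^{2n}$. There the last tensor factor is $z$, and $\phi(z\cdot z)=0$. This proves the claim.

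Let $H$ be the free product of all the $H^{1,\lambda}$ and $H^{2,\lambda}$, modulo the differences $z_\lambda-z_\mu$ and the components of degree greater than $c$. The claim shows that $[z,z']\neq 0$ in $\mathfrak F/J$, so the common image of the $z_\lambda$ in $H$ is non-zero. Give $B$ and $H$ their lower central series, and identify this image with $z\in B$. Both elements have level $2n$. Let $W=B\otimes_{Kz}H$.

By Fact \ref{fact:shirshov}, $P_i(W)=\gamma_i(W)$ for all $i$. The natural homomorphism $(\gr B)\otimes_{Kz}H\to\gr W$ is surjective, because $\gr W$ is generated in degree $1$. By the same fact its domain and range have equal dimension, so it is an isomorphism. The pushout property now gives a graded homomorphism $\gr W\to\mathfrak F/J$ that is compatible with the maps from $\gr B$. Pulling back the forms $\Phi$, we see that every linear form on $\gamma_c(B)$ extends to a linear form on $\gamma_c(W)$ that vanishes on $I(W)$. Since $B\cap\gamma_c(W)=\gamma_c(B)$, it follows that $B\cap I(W)=0$.

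Thus $B$ embeds in $C=W/I(W)\in\mathcal V$. In $C$ we have $z=z_\lambda$, which has left type $\lambda$, for each $\lambda\in\Lambda$.
\end{proof}

\subsection{From Lie algebras to groups}

\begin{proof}[Proof of Theorem B]
We first show that $A$ has no witness among the finite members of $\mathcal V$. Let $B\in\mathcal V$ be finite and contain $A$. Choose a finite extension $K$ of $\F_p$ with $|K|>2(\dim_{\F_p}B)^2$, and let $\Lambda$ be the set of elements of $K$ that are good for both $z$ and $z'$ in $B\otimes K$. By Lemma \ref{lem:good} and its symmetric version, $\Lambda$ is non-empty. It is stable under the Galois group of $K$ over $\F_p$, since that group acts on $B\otimes K$ by semilinear automorphisms fixing $z$ and $z'$.

Proposition \ref{prop:extend} and its symmetric version give finite $K$-algebras $C,D\in\mathcal V$ containing $B\otimes K$ such that, for every $\lambda\in\Lambda$, the element $z$ has left type $\lambda$ in $C$ and $z'$ has right type $\lambda$ in $D$. Suppose that $C$ and $D$, as algebras over $\F_p$, have an amalgam $E\in\mathcal V$ over $A$. We work in the $K$-algebra $E\otimes_{\F_p}K$, which is in $\mathcal V$.

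Its subalgebra $C\otimes_{\F_p}K$ is the direct product of the Galois twists of $C$. Accordingly $z\otimes 1=\sum_\sigma z^{(\sigma)}$, where $z^{(\sigma)}$ is the copy of $z$ in the twist by $\sigma$. As $\Lambda$ is Galois stable, each $z^{(\sigma)}$ has left type $\lambda$ for every $\lambda\in\Lambda$. In the same way, $z'\otimes 1$ is a sum of elements that have right type $\lambda$ for every $\lambda\in\Lambda$. Fixing one $\lambda\in\Lambda$, we conclude from \eqref{law3} that $[z,z']=0$. This contradicts the choice of $A$.

Since $p>c$, the Lazard correspondence \cite[Chapter 10]{Khukhro} identifies the $c$-nilpotent Lie algebras over $\F_p$ with the $c$-nilpotent groups of exponent dividing $p$. It preserves embeddings, and it expresses the Lie operations by fixed group words. So $\mathcal V$ corresponds to a variety of groups of exponent $p$ and class $200$ whose finite members fail WAP. By Fact \ref{fact:generic}, this variety has no generic group.
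\end{proof}

\end{document}
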